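\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bO}{\boldsymbol{\Omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\teps}{\tilde{\varepsilon}}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Topological Recursion of the LSZ Model via the Heat Equation]{A Short Proof of Topological Recursion\\ for the LSZ Model via the Heat Equation}
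\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Branahl and Hock showed that the quartic Langmann-Szabo-Zarembo (LSZ) model, a complex matrix model with two external fields, is solved by topological recursion. We give a shorter proof. The partition function satisfies a heat equation in which the coupling constant is the time. The residue theorem shows that the differentials of topological recursion satisfy the same equation, and the two solutions agree at zero coupling. The argument treats all topologies at once, the disc and the cylinder included, and needs no ansatz or regularity assumption. We then recover the recursions for correlation functions of arbitrary boundary structure from a single Dyson-Schwinger equation.
\end{abstract}

\maketitle

\section{Introduction and Main Result}

At the self-dual point, scalar quantum field theories on Moyal space are approximated by matrix models with external fields. The model of Langmann, Szabo and Zarembo \cite{LSZ} describes a complex field. For a quartic interaction its \textit{partition function} is
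\begin{align}\label{Z}
\Z(J,J^\dagger)=\int d\Phi\, d\Phi^\dagger\exp\Big(-N\Tr\Big[E\Phi\Phi^\dagger+\tilde E\Phi^\dagger\Phi+\frac{\lambda}{2}(\Phi^\dagger\Phi)^2-\Phi^\dagger J-J^\dagger\Phi\Big]\Big),
\end{align}
an integral over complex $N\times N$ matrices that we expand in powers of $\lambda$. The \textit{external fields} $E,\tilde E$ are positive hermitian matrices with eigenvalues $E_p,\tilde E_q$. We write $e_1,\dots,e_d$ and $\tilde e_1,\dots,\tilde e_{\tilde d}$ for the distinct eigenvalues, $r_k$ and $\tilde r_l$ for their multiplicities, and $\rho_k=r_k/N$, $\tilde\rho_l=\tilde r_l/N$. The genus expansion is taken at fixed $\rho_k,\tilde\rho_l$. For pairwise distinct indices $p_i$ it has the form
\begin{align}\label{Wintro}
(-1)^n\frac{\partial^n\log\Z(0)}{\partial E_{p_1}\cdots\partial E_{p_n}}=\sum_{g\geq0}N^{2-2g-n}\,W_{g,n}(E_{p_1},\dots,E_{p_n}),
\end{align}
where $W_{g,n}$ is a sum over ribbon graphs of genus $g$. This sum makes sense for all arguments with positive real part (Sec.~\ref{sec:setup}).

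Branahl and Hock \cite{BH} discovered that the $W_{g,n}$ are computed by the topological recursion (TR) of Chekhov, Eynard and Orantin \cite{CEO,EO07}. Their proof goes from the model to the spectral curve. It solves the nonlinear equation of the planar 2-point function by an ansatz, and finds the cylinder amplitude by a separate argument; both steps use regularity assumptions. Following \cite{CEO,BCEG}, it then expresses two auxiliary families of functions as sums over set partitions of the sheets of the curve, extracts the loop equations from them, and locates the poles of the correlators. We know of no other proof in the literature. Related external field models have since been approached through the $x$-$y$ duality and KP integrability \cite{ABDKS,GJYZ,HLW}, which are substantial theories in their own right.

We go from the curve to the model, and need none of these tools. The interaction in \eqref{Z} is the trace of the square of $\Phi\Phi^\dagger$, the matrix coupled to $E$. Hence
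\begin{align}\label{heat}
\frac{\partial\Z}{\partial\lambda}=-\frac{1}{2N}\sum_{p,p'}\frac{\partial^2\Z}{\partial E_{pp'}\,\partial E_{p'p}} .
\end{align}
This (backward) heat equation determines the model from its Gaussian value. It is therefore enough to check that TR solves it, and on that side the poles and the loop equations are known in advance. We obtain the main theorem of \cite{BH}, with arbitrary multiplicities:

\begin{theorem}\label{th:main}
For small $\lambda\neq0$, let
\begin{align}\label{curve}
x(z)=z+\lambda\sum_{l=1}^{\tilde d}\frac{\tilde\rho_l}{y'(\teps_l)(z-\teps_l)},\qquad
y(z)=-z+\lambda\sum_{k=1}^{d}\frac{\rho_k}{x'(\eps_k)(z-\eps_k)},
\end{align}
with $x(\eps_k)=e_k$ and $y(\teps_l)=\tilde e_l$, be the solution that deforms $x=z$, $y=-z$. Let $\omega_{g,n}=\Omega_{g,n}\,dx(z_1)\cdots dx(z_n)$ be generated by topological recursion from $\omega_{0,1}=-\frac1\lambda y\,dx$ and $\omega_{0,2}=B=\frac{dz_1dz_2}{(z_1-z_2)^2}$.
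\begin{itemize}
\item[\textup{(a)}] The series $W_{g,n}$ converge for small $\lambda$. On the sheet of $x$ through the points $\eps_k$, with $\xi_i=x(z_i)$ and $V'(\xi)=\xi-\lambda\sum_k\frac{\rho_k}{\xi-e_k}$,
\begin{align*}
\Omega_{g,n}(z_1,\dots,z_n)=W_{g,n}(\xi_1,\dots,\xi_n)+\frac{\delta_{g,0}\delta_{n,2}}{(\xi_1-\xi_2)^2}+\frac{\delta_{g,0}\delta_{n,1}}{\lambda}V'(\xi_1).
\end{align*}
\item[\textup{(b)}] All correlation functions of the model, of any genus and boundary structure, are computed recursively from the $\Omega_{g,n}$ by Corollary~\ref{cor:alg} and Proposition~\ref{prop:res}.
\end{itemize}
\end{theorem}

\begin{remark}
The version of \cite{BH} available to us prints a minus sign before the sum in $x$. This is a misprint, see Sec.~\ref{sec:cross}. The normalisation $\Omega_{0,1}=-y/\lambda$ is that of \cite[Sec.~4]{BH}; starting from $y\,dx$ instead multiplies $\omega_{g,n}$ by $(-\lambda)^{2-2g-n}$. The identities extend to larger $\lambda$ by analytic continuation.
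\end{remark}

The ingredients have precedents. Comparing TR with a second-order evolution equation is familiar from the cut-and-join equation of Hurwitz theory \cite{EMS}, and cubic cut-and-join operators for general TR were constructed in \cite{Ale}. A second-order equation in $E$ for the hermitian quartic model was used in \cite{GS}. Lemma~\ref{lem:var} is an instance of the variational formula of \cite[Sec.~5]{EO07}, and Lemma~\ref{lem:cubic} is the first of the higher loop equations, compare \cite{BE} and \cite[Sec.~3.2]{DKPS}. We prove both, so that the only results quoted are Wick's theorem and the basic properties of TR in Theorem~\ref{thm:TR}. Our contribution is the observation that these two lemmata add up to \eqref{heat}. The formulae in part (b) are those of \cite{BH}, where the residue formula parallels \cite{EO08}; we only shorten their derivation.

Sec.~\ref{sec:setup} fixes the notation, and Sec.~\ref{sec:heat} writes \eqref{heat} as a contour integral. Part (a) is proved in Sec.~\ref{sec:tr}. Part (b) is proved in Sec.~\ref{sec:compl}, with one computation placed in the appendix. We close with some checks and a discussion.

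{\footnotesize\tableofcontents}

\section{The Setup}\label{sec:setup}

\subsection{Topological Recursion}
Let $x$ and $\Omega_{0,1}$ be rational functions. We call them \textit{regular} if $x$ has simple poles, all zeros $\beta$ of $dx$ are simple, and $\Omega_{0,1}$ is holomorphic with nonzero derivative at each $\beta$. Near such a \textit{ramification point}, $t\mapsto\bar t$ denotes the nontrivial holomorphic involution with $x(\bar t)=x(t)$. Starting from $\omega_{0,1}=\Omega_{0,1}dx$ and $\omega_{0,2}=B$, one defines for $I=\{u_1,\dots,u_n\}$
\begin{align}\label{TR}
\omega_{g,n+1}(z,I)=\sum_\beta\Res_{t\to\beta}\frac{\frac12\int_{\bar t}^{t}B(z,\bullet)}{\omega_{0,1}(t)-\omega_{0,1}(\bar t)}
\Big(&\omega_{g-1,n+2}(t,\bar t,I)\\
&+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ I_1\uplus I_2=I}}\omega_{g_1,|I_1|+1}(t,I_1)\,\omega_{g_2,|I_2|+1}(\bar t,I_2)\Big),\nonumber
\end{align}
where the prime omits the terms containing $\omega_{0,1}$. We call $(g,n)$ \textit{stable} if $2g-2+n>0$, and put $\Omega_{g,n}=\omega_{g,n}/\prod_i dx(z_i)$.

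\begin{theorem}[{\cite[Sec.~4]{EO07}, \cite[Prop.~2.8]{BEO}}]\label{thm:TR}
For regular data the $\omega_{g,n}$ are rational and symmetric, and the stable ones have poles only at ramification points. If no $u_i$ is a ramification point, then
\begin{gather}
\Omega_{g,n+1}(t,I)+\Omega_{g,n+1}(\bar t,I),\label{lle}\\
\Omega_{g-1,n+2}(t,\bar t,I)+\sum_{\substack{g_1+g_2=g\\ I_1\uplus I_2=I}}\Omega_{g_1,|I_1|+1}(t,I_1)\,\Omega_{g_2,|I_2|+1}(\bar t,I_2)\label{qle}
\end{gather}
are holomorphic at $t=\beta$ for all $g,n\geq0$ (linear and quadratic loop equations).
\end{theorem}

For $g=0$ and $n\leq1$ the last assertion is immediate: both expressions are invariant under $t\mapsto\bar t$ and have at most a simple pole.

\subsection{Correlation Functions}
It is convenient to let $\Phi$ be rectangular of any size, and to treat $N=1/\hbar>0$ as a free parameter. Put $\mu=\sum_k\rho_k\delta_{e_k}$ and $\tilde\mu=\sum_l\tilde\rho_l\delta_{\tilde e_l}$.

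For diagonal $E,\tilde E$, Wick's theorem expands $\log\Z$ into connected ribbon graphs \cite{tH}. Each four-valent vertex has weight $-\lambda$. Each edge separates an $E$-face from an $\tilde E$-face, and has weight $1/(\zeta+\eta)$ if their labels are $\zeta$ and $\eta$. The label of a closed face is integrated against $\mu$ or $\tilde\mu$. The labels of the open faces along a boundary form a cyclic word $K=(\zeta_1,\eta_1,\dots,\zeta_h,\eta_h)$.

Let $G^{(g)}(K_1|\dots|K_b)$ be the sum over graphs of genus $g$ with these boundaries, and $G=\sum_g\hbar^{2g}G^{(g)}$. These are the \textit{correlation functions}. Up to a constant,
\begin{align}\label{logZ}
\log\Z(J,J^\dagger)=N^2F+\sum_{b\geq1}\frac{N^{2-b}}{b!}\sum_{K_1,\dots,K_b}G(K_1|\dots|K_b)\prod_{i=1}^b\frac{J_{K_i}}{h_i}.
\end{align}
Here each $K$ runs over all index sequences $(p_1,q_1,\dots,p_h,q_h)$ with $h\geq1$, its labels are $\zeta_j=E_{p_j}$ and $\eta_j=\tilde E_{q_j}$, and $J_K=J_{p_1q_1}J^\dagger_{q_1p_2}\cdots J_{p_hq_h}J^\dagger_{q_hp_1}$. The vacuum part $F=G(\emptyset)$ is a series in $\hbar^2$ and $\lambda$ with
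\begin{align}\label{F0}
F|_{\lambda=0}=-\iint\log(e+\tilde e)\,d\mu(e)\,d\tilde\mu(\tilde e).
\end{align}
Changing the orientation of the graphs shows that $G$ is unchanged when all its boundaries are reversed.

\begin{remark}\label{rem:poly}
At each order in $\lambda$, these quantities are polynomials in $\hbar,\rho_k,\tilde\rho_l$ and holomorphic in labels of positive real part. A polynomial identity that holds for all $N>0$ and all large multiplicities holds for each power of $\hbar$ separately, and for arbitrary complex weights $\rho_k,\tilde\rho_l$. It then also holds for arbitrary labels, since any positive number can be adjoined as an eigenvalue of weight zero.
\end{remark}

We fix an open disc $U$ that contains all $e_k,\tilde e_l$ and whose closure lies in the right half-plane. All labels are taken in $U$. The symbol $\oint$ stands for $\frac{1}{2\pi \mathrm{i}}$ times the integral over a circle $\gamma\subset U$ that encloses the $e_k$ and all other labels involved.

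\subsection{Derivatives in the External Field}
We write $f[s,s']=\frac{f(s)-f(s')}{s-s'}$, with $f[s,s]=f'(s)$. The symbol $[s,s']$ in one slot of a function of several variables means the divided difference in that slot.

Every edge borders exactly one $E$-face. For fixed $\tilde E$-labels, the weight of a graph is thus a product of one factor $f(\zeta)$ per $E$-face. By unitary invariance, \eqref{logZ} remains true for non-diagonal $E$, provided a closed face contributes $\frac1N\Tr f(E)$ and an open face inserts the matrix $f(E)$ between $J^\dagger$ and $J$. These factors are differentiated by the elementary rules
\begin{align}\label{rules}
\frac{\partial\Tr f(E)}{\partial E_{p'p}}=f'(E)_{pp'},\qquad
\frac{\partial f(E)_{ij}}{\partial E_{p'p}}\bigg|_{E\text{ diagonal}}=\delta_{ip'}\delta_{jp}\,f[E_{p'},E_p].
\end{align}
The action on closed faces is the boundary creation operator of \cite{BHW,BH}:

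\begin{definition}
Let $D_\xi A=-\partial_\xi\partial_\rho A[\mu+\rho\delta_\xi]\big|_{\rho=0}$. This is the derivation with $D_\xi\int f\,d\mu=-f'(\xi)$; it does not act on boundary labels. We set
\begin{align*}
W_n(\xi_1,\dots,\xi_n)=\sum_g\hbar^{2g}W_{g,n}(\xi_1,\dots,\xi_n):=D_{\xi_1}\cdots D_{\xi_n}F .
\end{align*}
\end{definition}

Since $-N\partial/\partial E_p$ acts on closed faces as $D_{E_p}$, this agrees with \eqref{Wintro}. To avoid sums over partitions, we take commuting variables $\theta_1,\dots,\theta_n$ with $\theta_i^2=0$, and write $\theta_I=\prod_{i\in I}\theta_i$. A bold letter denotes the image under the ring homomorphism $\prod_i(1+\theta_iD_{\xi_i})$. For example, with $m(\zeta)=\int\frac{d\mu(e)}{\zeta-e}$,
\begin{align}\label{bold}
\mathbf W_j(\zeta_1,\dots,\zeta_j)&=\sum_{g,I}\hbar^{2g}\theta_I\,W_{g,j+|I|}(\zeta_1,\dots,\zeta_j,\xi_I),\\
\mathbf m(\zeta)&=m(\zeta)-\sum_i\frac{\theta_i}{(\zeta-\xi_i)^2}.\nonumber
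\end{align}

\section{The Heat Equation}\label{sec:heat}

The following proposition is all that part (a) needs from the matrix integral.

\begin{proposition}\label{prop:heat}
Let
\begin{align}\label{C}
\mathbf C(\zeta)=\big(\mathbf W_1(\zeta)-\mathbf m(\zeta)\big)^3+3\hbar^2\big(\mathbf W_1(\zeta)-\mathbf m(\zeta)\big)\mathbf W_2(\zeta,\zeta)+\hbar^4\,\mathbf W_3(\zeta,\zeta,\zeta).
\end{align}
Then, for all $g\geq0$ and $n\geq1$,
\begin{align}
\partial_\lambda W_{g,n}(\xi_1,\dots,\xi_n)&=[\hbar^{2g}\theta_1\cdots\theta_n]\ \frac16\oint\mathbf C(\zeta)\,d\zeta,\label{evol}\\
W_{g,n}(\xi_1,\dots,\xi_n)\big|_{\lambda=0}&=\delta_{g,0}\delta_{n,1}\int\frac{d\tilde\mu(\tilde e)}{\xi_1+\tilde e}.\label{init}
\end{align}
No other family of power series in $\lambda$ with coefficients holomorphic on $U^n$ satisfies \eqref{evol} and \eqref{init}, where $\mathbf C$ is built from the family by \eqref{bold} and \eqref{C}.
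\end{proposition}

\begin{proof}
Under the integral \eqref{Z}, $\partial/\partial E_{p'p}$ inserts $-N(\Phi\Phi^\dagger)_{pp'}$, which gives \eqref{heat}. By \eqref{rules} we have $\partial\log\Z(0)/\partial E_{p'p}=-N\,W_1(E)_{pp'}$. A second derivative acts either on the argument of $W_1$ or on its closed faces. At diagonal $E$,
\begin{align*}
\frac{\partial^2\log\Z(0)}{\partial E_{pp'}\,\partial E_{p'p}}=-N\,W_1[E_p,E_{p'}]+\delta_{pp'}W_2(E_p,E_p).
\end{align*}
So \eqref{heat} becomes
\begin{align}\label{heatF}
\partial_\lambda F=-\frac12\int\big(W_1(e)^2+\hbar^2W_2(e,e)\big)d\mu(e)+\frac12\iint W_1[e,e']\,d\mu(e)\,d\mu(e').
\end{align}
For $f$ holomorphic on $U$,
\begin{align*}
\oint f\,d\zeta=0,\qquad\oint fm\,d\zeta=\int f\,d\mu,\qquad\oint fm^2d\zeta=\iint f[e,e']\,d\mu\,d\mu,\qquad\oint m^3d\zeta=0 .
\end{align*}
Hence the right-hand side of \eqref{heatF} equals $\frac16\oint\mathbf C\,d\zeta$ at $\theta=0$. By Remark~\ref{rem:poly} we may apply $D_{\xi_1}\cdots D_{\xi_n}$ to this identity, which gives \eqref{evol}. Applying it to \eqref{F0} gives \eqref{init}. Finally, \eqref{evol} expresses the coefficients of $\lambda^{v+1}$ through those of $\lambda^0,\dots,\lambda^v$, which proves uniqueness.
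\end{proof}

\section{Topological Recursion of the LSZ Model}\label{sec:tr}

\subsection{Initial Data}
To construct the curve \eqref{curve}, write $x=z+\lambda\sum_l\frac{\tilde c_l}{z-\teps_l}$ and $y=-z+\lambda\sum_k\frac{c_k}{z-\eps_k}$. The conditions are
\begin{align*}
x(\eps_k)=e_k,\qquad y(\teps_l)=\tilde e_l,\qquad c_k\,x'(\eps_k)=\rho_k,\qquad\tilde c_l\,y'(\teps_l)=\tilde\rho_l .
\end{align*}
At $\lambda=0$ they read $(\eps_k,-\teps_l,c_k,-\tilde c_l)=(e_k,\tilde e_l,\rho_k,\tilde\rho_l)$. By the implicit function theorem they have a unique solution holomorphic near $\lambda=0$.

For small $\lambda$, the functions $x$ and $y$ have inverse branches $\zeta\mapsto z$ and $\eta\mapsto w$ on $U$ that are holomorphic in $\lambda$ and reduce to $z=\zeta$ and $w=-\eta$ at $\lambda=0$. We use these \textit{physical sheets} to identify labels with points of the curve. In particular, $u_i$ is the point with $x(u_i)=\xi_i$.

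Adding a multiple of $x$ to $\Omega_{0,1}$ does not change \eqref{TR}. From now on we therefore replace $\Omega_{0,1}=-y/\lambda$ by
\begin{align}\label{Y}
Y(z):=-\frac{x(z)+y(z)}{\lambda}=-\sum_k\frac{c_k}{z-\eps_k}-\sum_l\frac{\tilde c_l}{z-\teps_l}.
\end{align}
The conditions above give $y=\frac{\lambda\rho_k}{x-e_k}+\mathcal O(1)$ at $\eps_k$ and $x=\frac{\lambda\tilde\rho_l}{y-\tilde e_l}+\mathcal O(1)$ at $\teps_l$. Thus
\begin{align}\label{Ypoles}
Y=\begin{cases}
-\dfrac{\rho_k}{x-e_k}+\mathcal O(1)&\text{at }\eps_k,\\[2ex]
-\dfrac{x+\tilde e_l}{\lambda}-\dfrac{\tilde\rho_l}{x}+\mathcal O(x^{-2})&\text{at }\teps_l,\\[2ex]
\mathcal O(x^{-1})&\text{at }\infty .
\end{cases}
\end{align}
On the physical sheet, define
\begin{align*}
\widehat W_{0,1}=Y+m,\qquad\widehat W_{0,2}=\Omega_{0,2}-\frac{1}{(\xi_1-\xi_2)^2},\qquad\widehat W_{g,n}=\Omega_{g,n}\ \text{ for stable }(g,n).
\end{align*}
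Theorem~\ref{th:main}(a) says that $\widehat W_{g,n}=W_{g,n}$. We first compare the two families at $\lambda=0$.

\begin{lemma}\label{lem:init}
There is $\lambda_0>0$ such that $(x,Y)$ is regular for $0<|\lambda|<\lambda_0$. All $\widehat W_{g,n}$ are holomorphic on $U^n\times\{|\lambda|<\lambda_0\}$ and satisfy \eqref{init}.
\end{lemma}

\begin{proof}
The poles of $Y$ and $m$ in $U$ cancel by \eqref{Ypoles}, and the claim for $\widehat W_{0,1}$ is read off from \eqref{Y}. The claim for $\widehat W_{0,2}=\partial_{\xi_1}\partial_{\xi_2}\log\frac{u_1-u_2}{\xi_1-\xi_2}$ follows from $u_i=\xi_i+\mathcal O(\lambda)$.

Put $\lambda=\kappa^2$, and use the coordinate $v$ near $\teps_l$ given by $z=\teps_l+\kappa v$. The functions
\begin{align*}
\frac{x-\teps_l}{\kappa}=v-\frac{\tilde\rho_l}{v}+\mathcal O(\kappa),\qquad\frac{y-\tilde e_l}{\kappa}=-v+\mathcal O(\kappa)
\end{align*}
are holomorphic in $(\kappa,v)$ near $\{0\}\times\mathbb C^\times$. So $dx$ has a simple zero near each of $v=\pm \mathrm{i}\sqrt{\tilde\rho_l}$, and $dY=-dy/\lambda\neq0$ there. As $x$ has degree $\tilde d+1$, these are all its $2\tilde d$ ramification points. This proves regularity. It also shows that the stable $\widehat W_{g,n}$ are holomorphic on $U^n$ for $0<|\lambda|<\lambda_0$.

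Now write the residues in \eqref{TR} as integrals over small fixed circles in the coordinates $v$. The denominator $-\kappa^{-2}(y(t)-y(\bar t))\,dx(t)$ is holomorphic at $\kappa=0$, where it equals $(v+\tilde\rho_l/v)\,d(v-\tilde\rho_l/v)$ and has no zero on the circles. Express every argument either in a coordinate $v$ or by its label in $U$. Then $B$ is holomorphic at $\kappa=0$ off the diagonal, and it is $\mathcal O(\kappa)$ if exactly one argument lies over $U$. By induction, every stable $\omega_{g,n}$ is holomorphic at $\kappa=0$ in these coordinates, away from the points $v=\pm \mathrm{i}\sqrt{\tilde\rho_l}$. If the argument $z$ in \eqref{TR} lies over $U$, the numerator makes it $\mathcal O(\kappa)$. The singularity of $\widehat W_{g,n}$ at $\lambda=0$ is therefore removable, with value zero.
\end{proof}

\subsection{Proof of Topological Recursion}
It remains to show that the $\widehat W_{g,n}$ satisfy \eqref{evol}. There are three steps:
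\begin{itemize}
\item[\textbf{I.}] The left-hand side of \eqref{evol} is a sum of residues at the points $\teps_l$.
\item[\textbf{II.}] The integrand on the right-hand side has no residue at a ramification point.
\item[\textbf{III.}] Pulling the contour across the sphere turns one side into the other.
\end{itemize}

\textbf{I.} A dot denotes the $\lambda$-derivative at fixed $x$-values of all arguments. For a function $f$ with a distinguished first argument, put
\begin{align*}
\mathcal Lf=-\frac12\sum_l\Res_{t\to\teps_l}Y(t)^2f(t,\dots)\,dx(t).
\end{align*}

\begin{lemma}\label{lem:var}
For $0<|\lambda|<\lambda_0$, all $g\geq0$ and all $n\geq1$, we have $\dot\Omega_{g,n}=\mathcal L\Omega_{g,n+1}$.
\end{lemma}

\begin{proof}
We show $\Delta_{g,n}:=\dot\Omega_{g,n}-\mathcal L\Omega_{g,n+1}=0$ by induction on $2g+n$.

The form $(\mathcal L\Omega_{0,2})\,dx$ is the sum of the principal parts of $d(Y^2/2)$ at the $\teps_l$. The form $\dot Ydx=\partial_\lambda Y\,dx-\partial_\lambda x\,dY$, with $\partial_\lambda$ taken at fixed $z$, can have poles only at $\eps_k$, $\teps_l$ and $\infty$. By \eqref{Ypoles} it is holomorphic at $\eps_k$ and has at most a simple pole at $\infty$. At $\teps_l$, both $\dot Ydx$ and $d(Y^2/2)$ equal $\lambda^{-2}(x+\tilde e_l)\,dx$ up to a holomorphic form. So $\Delta_{0,1}dx$ has at most one simple pole on the sphere, and vanishes.

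Let $(g,n)\neq(0,1)$, and regard $\Delta=\Delta_{g,n}$ as a function of one argument $t$, the others being generic. Away from the ramification points, $x$ or $1/x$ is a local coordinate, so the dot preserves holomorphy of forms. Thus $\Delta\,dx$ is holomorphic there. For $(g,n)=(0,2)$ this includes the diagonal, where the singular part $(x(t)-\xi)^{-2}$ does not depend on $\lambda$.

Near a ramification point $\beta$, the expressions \eqref{lle} and \eqref{qle} are holomorphic functions of $x(t)$, and by Cauchy's formula jointly of $x(t)$ and $\lambda$. Their dots are therefore holomorphic at $\beta$. Take the same expressions with one more point in $I$, and apply $\mathcal L$ in that point. The results are also holomorphic at $\beta$, since $\mathcal L$ integrates over circles away from $\beta$. Both operations act on the products in \eqref{qle} by the Leibniz rule. Subtracting them and using the induction hypothesis, we find that
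\begin{align*}
\Delta(t)+\Delta(\bar t)\qquad\text{and}\qquad Y(t)\Delta(\bar t)+Y(\bar t)\Delta(t)
\end{align*}
are holomorphic at $\beta$. Hence so is $(Y(t)-Y(\bar t))\Delta(t)$. Both $Y(t)-Y(\bar t)$ and $dx$ have a simple zero at $\beta$, so $\Delta\,dx$ is holomorphic on the whole sphere, and vanishes.
\end{proof}

\textbf{II.} In analogy with \eqref{bold}, put $\bO_j(t_1,\dots,t_j)=\sum_{g,I}\hbar^{2g}\theta_I\,\Omega_{g,j+|I|}(t_1,\dots,t_j,u_I)$ and
\begin{gather*}
\bO_2^\circ(t)=\lim_{t'\to t}\Big(\bO_2(t,t')-\frac1{(x(t)-x(t'))^2}\Big),\\
\widehat{\mathbf C}(t)=\bO_1(t)^3+3\hbar^2\,\bO_1(t)\,\bO^\circ_2(t)+\hbar^4\,\bO_3(t,t,t).
\end{gather*}
Every coefficient of $\widehat{\mathbf C}$ is rational in $t$. On the physical sheet we have $\bO_1=\widehat{\mathbf W}_1-\mathbf m$, and $\widehat{\mathbf C}$ is the expression \eqref{C} built from the $\widehat W_{g,n}$.

\begin{lemma}\label{lem:cubic}
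The form $\widehat{\mathbf C}\,dx$ has no residue at a ramification point $\beta$.
\end{lemma}

\begin{proof}
A residue is invariant under $t\mapsto\bar t$, so it suffices to show that $\widehat{\mathbf C}(t)+\widehat{\mathbf C}(\bar t)$ is holomorphic at $\beta$. We imitate the identity $a^3+b^3=(a+b)^3-3ab(a+b)$. Write $t_+=t$ and $t_-=\bar t$. For signs $i,j,k$ and points $t,t',t''$ in a small punctured disc around $\beta$, put
\begin{align*}
A_i=\bO_1(t_i),\qquad A_{ij}=\bO_2(t_i,t'_j)-\frac{\delta_{ij}}{(x(t)-x(t'))^2},\qquad A_{ijk}=\bO_3(t_i,t'_j,t''_k).
\end{align*}
Let $S_1,S_2,S_3$ be the sums of these three quantities over all signs, and let
\begin{align*}
P(t)&=A_+A_-+\hbar^2A_{+-}(t,t),\\
R(t,t')&=\sum_k\big(A_+(t)A_{-k}(t,t')+A_-(t)A_{+k}(t,t')+\hbar^2A_{+-k}(t,t,t')\big).
\end{align*}
On the diagonal $t=t'=t''$, the quantity
\begin{align*}
M_{ijk}=A_iA_jA_k+\hbar^2(A_iA_{jk}+A_jA_{ik}+A_kA_{ij})+\hbar^4A_{ijk}
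\end{align*}
is symmetric in its indices, and $M_{iii}=\widehat{\mathbf C}(t_i)$. Therefore
\begin{align}\label{cubic}
\widehat{\mathbf C}(t)+\widehat{\mathbf C}(\bar t)&=\sum_{i,j,k}M_{ijk}-3\sum_kM_{+-k}\\
&=S_1^3+3\hbar^2S_1S_2+\hbar^4S_3-3(S_1P+\hbar^2R).\nonumber
\end{align}

Consider $S_1,S_2,S_3,P,R$ before restriction to the diagonal. They are holomorphic on products of punctured discs, because the double poles at $t'=t$ and $t'=\bar t$ cancel in $\sum_jA_{ij}$. They also extend to $\beta$ in each variable when the other variables are fixed. For $S_1,S_2,S_3$, and for $R$ in the variable $t'$, this is \eqref{lle}. For $P$ it is \eqref{qle}. For $R$ in the variable $t$ it follows from
\begin{align*}
R(t,t')=P(t;t')+P(t;\bar t')-\frac{S_1(t)}{(x(t)-x(t'))^2},
\end{align*}
where $P(t;t')=\bO_1(t)\bO_2(\bar t,t')+\bO_1(\bar t)\bO_2(t,t')+\hbar^2\bO_3(t,\bar t,t')$ collects the expressions \eqref{qle} with $t'$ added to $I$. The Laurent series of all five functions thus contain no negative powers of any variable. So \eqref{cubic} is holomorphic at $\beta$.
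\end{proof}

\textbf{III.} We can now compare the two sides of \eqref{evol}.

\begin{proof}[Proof of Theorem~\ref{th:main}\textup{(a)}]
The form $\widehat{\mathbf C}\,dx$ can have poles only at the points $\eps_k$ and $u_i$, which lie inside the lift of $\gamma$ to the physical sheet, and at $\beta$, $\teps_l$ and $\infty$, which lie outside. The ramification points carry no residue by Lemma~\ref{lem:cubic}.

At $\teps_l$ and $\infty$ we use the local coordinate $1/x$, and note that $\frac{dx\,dx'}{(x-x')^2}$ is invariant under $x\mapsto1/x$. By Theorem~\ref{thm:TR},
\begin{align*}
\bO_1-Y=\mathcal O(x^{-2}),\qquad\bO^\circ_2=\mathcal O(x^{-4}),\qquad\bO_3(t,t,t)=\mathcal O(x^{-6})
\end{align*}
at these points. With \eqref{Ypoles} we get $\widehat{\mathbf C}=\mathcal O(x^{-3})$ at $\infty$, so there is no residue there. At $\teps_l$ we get $\widehat{\mathbf C}=Y^3+3Y^2(\bO_1-Y)+\mathcal O(x^{-3})$. For $n\geq1$, the residue theorem and Lemma~\ref{lem:var} now give
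\begin{align*}
[\hbar^{2g}\theta_1\cdots\theta_n]\ \frac16\oint\widehat{\mathbf C}\,dx
&=-\frac12\sum_l\Res_{t\to\teps_l}Y(t)^2\,\Omega_{g,n+1}(t,u_1,\dots,u_n)\,dx(t)\\
&=\dot\Omega_{g,n}(u_1,\dots,u_n)=\partial_\lambda\widehat W_{g,n}(\xi_1,\dots,\xi_n).
\end{align*}
So the $\widehat W_{g,n}$ satisfy \eqref{evol}. By Lemma~\ref{lem:init} they are convergent power series in $\lambda$ that satisfy \eqref{init}. Proposition~\ref{prop:heat} yields $\widehat W_{g,n}=W_{g,n}$.
\end{proof}

\section{Complete Solution of the LSZ Model}\label{sec:compl}

We turn to the functions $G(K|\J)$, where $K=(\zeta,\eta_1,\zeta_2,\dots,\zeta_h,\eta_h)$ is a distinguished boundary and $\J$ is a set of further boundaries. Let $\zeta'$ run over all $E$-labels in $K$ and $\J$ other than the first label $\zeta$. Pinching $\zeta$ and $\zeta'$ together either cuts $K$ in two or joins it to another boundary. Writing $L,L'$ for subwords, we define in the first case, $K=(\zeta,L,\zeta',L')$,
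\begin{align}\label{cut}
H_{\zeta'}(s,s')=\sum_{\J_1\uplus\J_2=\J}G(s,L|\J_1)\,G(s',L'|\J_2)+\hbar^2G(s,L|s',L'|\J).
\end{align}
In the second case, $K=(\zeta,L)$ and $K'=(\zeta',L')\in\J$, we define
\begin{align}\label{join}
H_{\zeta'}(s,s')=G(s,L,s',L'|\J\setminus K').
\end{align}

\begin{proposition}[Dyson-Schwinger equation]\label{prop:DSE}
Let
\begin{align*}
Q=\sum_{\J_1\uplus\J_2=\J}\big(D_\zeta G(\J_1)\big)G(K|\J_2)+\hbar^2D_\zeta G(K|\J)-\int G([e,\zeta],\eta_1,\dots,\eta_h|\J)\,d\mu(e).
\end{align*}
Then
\begin{align}
(\zeta+\eta_h)\,G(K|\J)+\lambda Q&=\delta_{h,1}\delta_{\J,\emptyset}+\lambda\sum_{\zeta'}H_{\zeta'}([\zeta,\zeta'],\zeta'),\label{DSE1}\\
(\zeta+\eta_1)\,G(K|\J)+\lambda Q&=\delta_{h,1}\delta_{\J,\emptyset}+\lambda\sum_{\zeta'}H_{\zeta'}(\zeta',[\zeta,\zeta']).\label{DSE2}
\end{align}
\end{proposition}

\begin{proof}
Eq.~\eqref{DSE1} is one integration by parts, carried out in Appendix~\ref{app}. Reversing all boundaries preserves $G$ and $Q$, exchanges $\eta_1$ with $\eta_h$, and exchanges the two arguments of $H_{\zeta'}$. This gives \eqref{DSE2}.
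\end{proof}

The \textit{generalised correlation functions} of \cite{BH} are $\T^{(g)}(I\|\J)=[\hbar^{2g}\theta_I]\,\mathbf G(\J)$ for $\J\neq\emptyset$. We regard them as functions of points on the physical sheets, and identify $I$ with $\{u_i\}_{i\in I}$. We also set $\T^{(g)}(I\|\emptyset)=\Omega_{g,|I|}(I)$. Subtracting \eqref{DSE1} from \eqref{DSE2} and passing to bold letters gives:

\begin{corollary}\label{cor:alg}
For $h\geq2$,
\begin{align*}
\T^{(g)}(I\|K|\J)=-\frac{\lambda}{\eta_1-\eta_h}\sum_{\zeta'}\ [\hbar^{2g}\theta_I]\ \frac{\mathbf H_{\zeta'}(\zeta',\zeta)-\mathbf H_{\zeta'}(\zeta,\zeta')}{\zeta'-\zeta}.
\end{align*}
\end{corollary}

This is the algebraic recursion of \cite[Sec.~5]{BH}, whose three sums are the three terms in \eqref{cut} and \eqref{join}. It remains to treat $h=1$. Let $\zeta=x(z)$ and $\eta_1=y(w)$, let $\hat w^1,\dots,\hat w^d$ be the other solutions of $y(\bullet)=y(w)$, and put
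\begin{align*}
\Pi(\zeta)=\prod_{k=1}^d\frac{\zeta-x(\hat w^k)}{\zeta-e_k},\qquad\G(z,w)=\frac{\Pi(x(z))}{y(w)-y(z)} .
\end{align*}

\begin{proposition}\label{prop:res}
The planar 2-point function is $G^{(0)}(x(z),y(w))=\G(z,w)$. For $(g,I,\J)\neq(0,\emptyset,\emptyset)$,
\begin{align}\label{res}
\T^{(g)}(I\|z,w|\J)=\oint\frac{\lambda\,\G(z,w)\,\mathcal R(t)\,dx(t)}{(x(z)-x(t))\,(y(w)-y(t))\,\G(t,w)},
\end{align}
where
\begin{align*}
\mathcal R(t)={}&\sideset{}{'}\sum_{\substack{g_1+g_2=g,\ I_1\uplus I_2=I\\ \J_1\uplus\J_2=\J}}\T^{(g_1)}(I_1,t\|\J_1)\,\T^{(g_2)}(I_2\|t,w|\J_2)\\
&+\T^{(g-1)}(I,t\|t,w|\J)+\sum_{z'}\frac{\T^{(g)}(I\|t,L',z',w|\J\setminus K')}{x(z')-x(t)} .
\end{align*}
The prime excludes $(g_1,I_1,\J_1)=(0,\emptyset,\emptyset)$. The last sum runs over all $E$-labels $x(z')$ in $\J$, with $K'=(z',L')$ the boundary containing $z'$. The integral is the sum of the residues at the points $z$, $\hat w^k$, $u_i$ and $z'$.
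\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:res} and of Theorem~\ref{th:main}\textup{(b)}]
We have
\begin{align*}
(y(w)-y(z))\prod_k(z-\eps_k)=(z-w)\prod_k(z-\hat w^k).
\end{align*}
At $\lambda=0$ the roots are simple, so $\hat w^k=e_k+\mathcal O(\lambda)$ is holomorphic in $\lambda$. Moreover,
\begin{align*}
\G(z,w)=\frac1{z-w}\prod_k\frac{x[z,\hat w^k]}{x[z,\eps_k]}
\end{align*}
is holomorphic and nowhere zero for $\zeta\in U$ and small $\lambda$, including $\lambda=0$.

Take \eqref{DSE2} for $h=1$, write out the divided differences and pass to bold letters. By part (a), the factor multiplying $\mathbf G(\zeta,\eta_1|\J)$ is
\begin{align*}
\zeta+\eta_1+\lambda(\mathbf W_1-\mathbf m)=y(w)-y(z)+\lambda(\bO_1-Y).
\end{align*}
The coefficient of $\hbar^{2g}\theta_I$ therefore reads
\begin{align*}
(y(w)-y(z))\,\T^{(g)}(I\|z,w|\J)+\lambda\mathcal R(z)=\delta+r(\zeta),
\end{align*}
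where $\delta=\delta_{g,0}\delta_{I,\emptyset}\delta_{\J,\emptyset}$ and
\begin{align*}
r(\zeta)=-\lambda\,[\hbar^{2g}]\prod_{i\in I}D_{\xi_i}\Big(\int\frac{G(e,\eta_1|\J)}{\zeta-e}\,d\mu(e)+\sum_{\zeta'}\frac{H_{\zeta'}(\zeta',\zeta')}{\zeta-\zeta'}\Big).
\end{align*}
Dividing by $\Pi$ gives
\begin{align*}
\frac{\T^{(g)}(I\|z,w|\J)}{\G(z,w)}+\frac{\lambda\mathcal R(z)}{\Pi(\zeta)}=\frac{\delta+r(\zeta)}{\Pi(\zeta)} .
\end{align*}
At each order in $\lambda$, the first term is holomorphic inside $\gamma$. The right-hand side is holomorphic outside $\gamma$ and tends to $\delta$ at infinity. The Cauchy integral over $\gamma$ thus gives
\begin{align*}
\frac{\T^{(g)}(I\|z,w|\J)}{\G(z,w)}+\lambda\oint\frac{\mathcal R(t)\,dx(t)}{(x(t)-x(z))\,\Pi(x(t))}=\delta .
\end{align*}
For $\delta=1$ we have $\mathcal R=0$ and obtain the 2-point function. For $\delta=0$ we obtain \eqref{res} as an identity of power series in $\lambda$.

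Order the functions $\T^{(g)}(I\|\J)$ with $\J\neq\emptyset$ first by $2g+|I|+|\J|$, and then by the total length of their boundaries. Each $\T$ on the right-hand side of Corollary~\ref{cor:alg} or of \eqref{res} either precedes the left-hand side or is one of the $\Omega_{g,n}$. So the recursion terminates, and by induction all $\T$ converge for small $\lambda$. The integrand of \eqref{res} is then meromorphic inside $\gamma$. Its poles come from the denominator $(x(z)-x(t))\Pi(x(t))$ at $z$ and $\hat w^k$, from $\Omega_{0,2}$ at $u_i$, and from the last sum in $\mathcal R$ at $z'$. This turns \eqref{res} into the residue formula of \cite[Sec.~5]{BH}.
\end{proof}

\section{Cross Checks}\label{sec:cross}

\subsection{The Sign in the Spectral Curve}
Let $f(\xi)=\int\frac{d\tilde\mu(\tilde e)}{\xi+\tilde e}$. Since $y'(\teps_l)=-1+\mathcal O(\lambda)$, eq.~\eqref{curve} gives $x(z)=z-\lambda f(z)+\mathcal O(\lambda^2)$, and $\widehat W_{0,1}=f$ at $\lambda=0$. The opposite sign in $x$ would give $-f$, which contradicts the Gaussian integral. The resulting expansion $\eps_k=e_k+\lambda f(e_k)+\mathcal O(\lambda^2)$ is also the one used in \cite[Sec.~6.3]{BH}.

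\subsection{Perturbation Theory}
The first iterations of \eqref{heatF} give
\begin{align*}
W_{0,2}=-\lambda\int\frac{d\tilde\mu(\tilde e)}{(\xi_1+\tilde e)^2(\xi_2+\tilde e)^2}+\mathcal O(\lambda^2),\qquad
W_{1,1}=\lambda^2\int\frac{d\tilde\mu(\tilde e)}{(\xi_1+\tilde e)^5}+\mathcal O(\lambda^3).
\end{align*}
The curve gives $\widehat W_{0,2}=\lambda\,\partial_{\xi_1}\partial_{\xi_2}f[\xi_1,\xi_2]+\mathcal O(\lambda^2)$, in agreement with the first formula. Now take $d=\tilde d=1$, $\rho_1=\tilde\rho_1=1$, $e_1+\tilde e_1=1$ and all $\xi_i=e_1$. The leading terms of $W_{0,1}$, $W_{0,2}$, $W_{0,3}$ and $W_{1,1}$ from \eqref{evol} are $1-2\lambda$, $-\lambda$, $6\lambda^2$ and $\lambda^2$. Read in powers of $-\lambda$, they match the numbers tabulated in \cite[Sec.~6.4]{BH}.

\section{Discussion and Outlook}

The proof of part (a) never continues a correlator of the model away from $U$, and never looks at more than two sheets of $x$ at a time. The spectral curve enters only through the three expansions \eqref{Ypoles} and its limit at $\lambda=0$. The planar 2-point function, which is the starting point in \cite{BH}, comes out at the end as the solution of a linear equation.

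The hermitian quartic model satisfies \eqref{heat} as well, up to a rescaling of $\lambda$, with $\Phi^2$ in place of $\Phi\Phi^\dagger$. Its initial value is $F|_{\lambda=0}=-\frac12\iint\log(e+e')\,d\mu\,d\mu$, so that $W_{0,2}=(\xi_1+\xi_2)^{-2}$ already at $\lambda=0$. This is the reflected part of the cylinder amplitude found in \cite{BHW}. Our proof does not cover that model. It would be interesting to test the all-genus solution conjectured in \cite{HLW} against \eqref{evol}.

\appendix

\section{Proof of the Dyson-Schwinger Equation}\label{app}

We prove \eqref{DSE1}. Let $\varphi_{pq}=\frac1N\,\partial\log\Z/\partial J^\dagger_{qp}$ be the expectation of $\Phi_{pq}$ in the presence of sources. Integration by parts gives $\langle E\Phi+\Phi\tilde E+\lambda\Phi\Phi^\dagger\Phi\rangle=J$. We replace $\Phi\Phi^\dagger$ by a derivative in $E$, as in \eqref{heat}. At diagonal $E$ this yields
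\begin{align}\label{SD}
(E_p+\tilde E_q)\,\varphi_{pq}=J_{pq}+\frac\lambda N\sum_{p'}\Big(\frac{\partial\log\Z}{\partial E_{p'p}}\,\varphi_{p'q}+\frac{\partial\varphi_{p'q}}{\partial E_{p'p}}\Big).
\end{align}

By \eqref{logZ}, each term of $\varphi_{pq}$ consists of one open word $J_{pq_1}J^\dagger_{q_1p_2}\cdots J_{p_hq}$ and of closed words $J_{K'}$ for $K'\in\J$. Fix such a monomial with pairwise distinct row indices and pairwise distinct column indices. Its coefficient in $\varphi_{pq}$ is $N^{-|\J|}G(K|\J)$, with $\zeta=E_p$ and $\eta_h=\tilde E_q$. Here and below, the factors $1/b!$ and $1/h_i$ in \eqref{logZ} cancel against the orderings and rotations of the boundaries.

We take the coefficient of this monomial in \eqref{SD} and multiply by $N^{|\J|}$. The left-hand side gives $(\zeta+\eta_h)G(K|\J)$, and $J_{pq}$ gives $\delta_{h,1}\delta_{\J,\emptyset}$. In the remaining terms the derivative acts on one $E$-face, according to \eqref{rules}. On closed faces it acts as $-\frac1N\delta_{pp'}D_\zeta$. At an open face it cuts the word: the preceding letters end in the index $p'$, the following letters start with the index $p$, and the label becomes $[E_{p'},\zeta]$. There are six cases, each to be multiplied by $\lambda$.
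\begin{enumerate}
\item A closed face of $\log\Z$ gives $-\sum_{\J_1\uplus\J_2=\J}(D_\zeta G(\J_1))\,G(K|\J_2)$.
\item A closed face of $\varphi$ gives $-\hbar^2D_\zeta G(K|\J)$.
\item At the first face of the open word of $\varphi$, no letter precedes the cut and $p'$ is summed freely. This gives $\int G([e,\zeta],\eta_1,\dots,\eta_h|\J)\,d\mu(e)$.
\item A closed word of $\log\Z$ is cut into a word from $p$ to $p'$, which the open word of $\varphi_{p'q}$ continues. So $p'$ is one of $p_2,\dots,p_h$. With $\zeta'=E_{p'}$ and $K=(\zeta,L,\zeta',L')$, this gives $\sum_{\J_1\uplus\J_2=\J}G([\zeta,\zeta'],L|\J_1)\,G(\zeta',L'|\J_2)$.
\item A closed word of $\varphi$ gives $\hbar^2G([\zeta,\zeta'],L|\zeta',L'|\J)$ in the same way.
\item At a later face of the open word of $\varphi$, the preceding letters form a closed word from $p'$ to $p'$. It must be some $K'=(\zeta',L')\in\J$, with $\zeta'=E_{p'}$ any of its $E$-labels. With $K=(\zeta,L)$, this gives $G(\zeta',L',[\zeta,\zeta'],L|\J\setminus K')$.
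\end{enumerate}
Cases (1)--(3) sum to $-Q$, and cases (4)--(6) sum to $\sum_{\zeta'}H_{\zeta'}([\zeta,\zeta'],\zeta')$. By Remark~\ref{rem:poly}, the resulting identity \eqref{DSE1} holds genus by genus, for arbitrary weights and labels. \qed

\begin{thebibliography}{ABDKS23}

\bibitem[ABDKS23]{ABDKS} A.~Alexandrov, B.~Bychkov, P.~Dunin-Barkowski, M.~Kazarian and S.~Shadrin. KP integrability through the $x-y$ swap relation. arXiv:2309.12176.

\bibitem[Ale22]{Ale} A.~Alexandrov. Cut-and-join operators in cohomological field theory and topological recursion. arXiv:2202.09090.

\bibitem[BCEG25]{BCEG} R.~Belliard, S.~Charbonnier, B.~Eynard and E.~Garcia-Failde. Topological recursion for generalised Kontsevich graphs and $r$-spin intersection numbers. \textit{Selecta Math.} 31 (2025), Paper No.~88. arXiv:2105.08035.

\bibitem[BE13]{BE} V.~Bouchard and B.~Eynard. Think globally, compute locally. \textit{JHEP} 02 (2013), 143.

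\bibitem[BEO15]{BEO} G.~Borot, B.~Eynard and N.~Orantin. Abstract loop equations, topological recursion and new applications. \textit{Commun. Number Theory Phys.} 9 (2015), 51--187. Numbering as in arXiv:1303.5808.

\bibitem[BH22]{BH} J.~Branahl and A.~Hock. Complete solution of the LSZ model via topological recursion. arXiv:2205.12166.

\bibitem[BHW22]{BHW} J.~Branahl, A.~Hock and R.~Wulkenhaar. Blobbed topological recursion of the quartic Kontsevich model I: Loop equations and conjectures. \textit{Commun. Math. Phys.} 393 (2022). arXiv:2008.12201.

\bibitem[CEO06]{CEO} L.~Chekhov, B.~Eynard and N.~Orantin. Free energy topological expansion for the 2-matrix model. \textit{JHEP} 12 (2006), 053.

\bibitem[DKPS19]{DKPS} P.~Dunin-Barkowski, R.~Kramer, A.~Popolitov and S.~Shadrin. Loop equations and a proof of Zvonkine's $qr$-ELSV formula. arXiv:1905.04524.

\bibitem[EMS09]{EMS} B.~Eynard, M.~Mulase and B.~Safnuk. The Laplace transform of the cut-and-join equation and the Bouchard-Mari\~no conjecture on Hurwitz numbers. arXiv:0907.5224.

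\bibitem[EO07]{EO07} B.~Eynard and N.~Orantin. Invariants of algebraic curves and topological expansion. \textit{Commun. Number Theory Phys.} 1 (2007), 347--452.

\bibitem[EO08]{EO08} B.~Eynard and N.~Orantin. Topological expansion and boundary conditions. \textit{JHEP} 06 (2008), 037.

\bibitem[GJYZ26]{GJYZ} S.~Guo, C.~Ji, C.~Yang and Q.~Zhang. Generalized Kontsevich model, topological recursion, and $r$-spin theory. arXiv:2605.02643.

\bibitem[GS23]{GS} H.~Grosse and A.~Sako. Integrability of $\Phi^4$ matrix model as $N$-body harmonic oscillator system. arXiv:2308.11523.

\bibitem[HLW26]{HLW} A.~Hock, J.~Lindner and R.~Wulkenhaar. Universal $x$-$y$ duality in equivariant topological recursion and quartic Kontsevich model. arXiv:2611.08018.

\bibitem[LSZ04]{LSZ} E.~Langmann, R.~J.~Szabo and K.~Zarembo. Exact solution of quantum field theory on noncommutative phase spaces. \textit{JHEP} 01 (2004), 017.

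\bibitem[tH74]{tH} G.~'t~Hooft. A planar diagram theory for strong interactions. \textit{Nucl. Phys. B} 72 (1974), 461--473.

\end{thebibliography}

\end{document}
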